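\documentclass[aps,nofootinbib,eqsecnum]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\htr}{\widehat{\mathrm{tr}}}
\newcommand{\D}{\widehat D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cJ}{\mathcal J}

\begin{document}

\title{The thermal heat kernel from its zero temperature expansion and the one-loop effective action of QCD to dimension eight}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The traced heat kernel of a Klein-Gordon operator at finite temperature is expressed, to all orders, through the zero temperature one. The sector that winds $k$ times around the thermal circle is obtained by the replacement $M\to M+k\beta D_0/\tau$ of the mass term. The rule holds for non Abelian and non stationary backgrounds and generates the full dependence on the Polyakov loop. It reproduces the known thermal coefficients, which reach dimension six, and it is used to compute the complete coefficients of dimensions seven and eight. From these, the terms of order $T^{-3}$ and $T^{-4}$ of the one-loop effective action of massless QCD are obtained for any number of colors and flavors. The one-loop Lagrangian of the dimensionally reduced theory is also extended to dimension eight.
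\end{abstract}

\maketitle

\section{Introduction}

A gauge theory in equilibrium at temperature $T=1/\beta$ lives on a Euclidean space-time whose time direction is a circle. Its effective action therefore depends on the holonomy around that circle, the Polyakov loop $\Omega$, as well as on the field strength and its derivatives \cite{GPY}. With the static fluctuations left out, the same functional defines the three-dimensional theory that governs long distances at high temperature \cite{DR}. The higher dimensional operators of that theory have become of practical interest. Those of dimension six are needed in the three-loop matching of the gauge coupling \cite{LSS}, and they can outweigh higher loop corrections at strong phase transitions \cite{BCGS}. To judge a truncation at dimension six one needs the next terms.

At one loop this information is contained in the heat kernel. Meg\'{\i}as, Ruiz Arriola and Salcedo \cite{MRS1,MRS2} constructed a thermal expansion of the heat kernel in which each term is a function of $\Omega$ times a local operator, so that every order is invariant under small and large gauge transformations. In \cite{MRS2} they computed it through dimension six and derived, to that order, the effective action of QCD and its dimensional reduction. The gluonic part of the latter had been found by Chapman \cite{Chapman}.

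The closest later work is that of Moral-G\'amez and Salcedo \cite{MGS}. These authors extended the method of covariant symbols to finite temperature, which gives an algorithm valid at any order, and they obtained all terms with at most four covariant derivatives and any number of mass terms. In another direction, terms quadratic in stationary field strengths have been studied to all orders in $A_0$ \cite{DO}. The thermal coefficients have been used to integrate out heavy fields \cite{CM}. Dimensional reduction, where the fields are stationary and $\Omega$ is expanded, has recently been automated \cite{Matchotter,DRalgo}, with results for hot QCD at dimension six \cite{DRalgo}. Thus, although dimension eight has long been available at zero temperature \cite{vdV,FHSS,BCRR}, to our knowledge the complete thermal coefficients, and the thermal QCD actions, have not been given beyond dimension six.

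This paper has two parts. In Section \ref{sec:2} we show that the traced thermal expansion needs no separate calculation at any order: each winding sector follows from the zero temperature expansion by a substitution, eq.~(\ref{rule}). From this we obtain closed expressions for the lowest powers of the proper time, containing operators of all dimensions, and the complete coefficients of dimensions seven and eight, eq.~(\ref{main}). The terms of these coefficients with two or more mass insertions are implicit in \cite{MGS}. The others, which include all the pure gauge terms, have five to eight covariant derivatives. In the second part the result is applied to the effective action of QCD (Section \ref{sec:3}) and to the reduced theory (Section \ref{sec:4}).

Several ingredients are borrowed. Constant non commuting backgrounds are a known device for fixing heat kernel coefficients at zero temperature \cite{vdV}; here we show that they remain sufficient when the Polyakov loop is present. The splitting of a winding path into a straight line and a closed fluctuation, which is the path integral counterpart of our substitution, is familiar in the worldline formalism \cite{MR}. The zero temperature input is the derivative expansion of Chan \cite{Chan}, in the form given by Salcedo \cite{Salcedo}, and the coefficients collected in Appendix \ref{app:A}. As in \cite{MRS2,MGS}, expansions in the dimension are formal series and no claim is made about their convergence.

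\section{The heat kernel expansion at finite temperature}
\label{sec:2}

\subsection{The Polyakov loop and the winding sectors}
\label{sec:2a}

We use the conventions of \cite{MRS2}. In $d+1$ flat Euclidean dimensions,
\begin{equation}
K=M-D_\mu^2\,,\qquad D_\mu=\partial_\mu+A_\mu\,,\qquad F_{\mu\nu}=[D_\mu,D_\nu]\,,\qquad E_i=F_{0i}\,.
\end{equation}
The fields $M$ and $A_\mu$ are smooth and matrix valued, with period $\beta$ in $x_0$. To avoid surface terms we also take them periodic in space, with an arbitrary period, and integrate over one cell. We write $\D_\mu=[D_\mu,~]$, and indices added at the left denote covariant derivatives: $M_{0i}=\D_0\D_iM$, $E_{0ii}=\D_0\D_iE_i$, $F_{\lambda\mu\nu}=\D_\lambda F_{\mu\nu}$. In a square the free indices are contracted between the two factors, so $(E_iE_j)^2=E_iE_jE_iE_j$ and $E_{ii}^2=E_{ii}E_{jj}$. We abbreviate
\begin{equation}
J_\nu=F_{\mu\mu\nu}\,,\qquad F^2=F_{\mu\nu}F_{\mu\nu}\,,\qquad F^3=F_{\mu\nu}F_{\nu\lambda}F_{\lambda\mu}\,,\qquad
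H_\mu=\D_\mu F^2+\{F_{\mu\nu},J_\nu\}\,.
\end{equation}
A covariant polynomial is a polynomial in $M$, $F_{\mu\nu}$ and their covariant derivatives. The dimensions of $\Omega$, $D_\mu$ and $M$ are $0$, $1$ and $2$. At zero temperature $\langle x|e^{-\tau K}|x\rangle=(4\pi\tau)^{-(d+1)/2}\sum_n a_n\tau^n$, and the traced coefficients $b_n$ equal the $a_n$ up to commutators and total derivatives.

The thermal kernel is a sum over images of the kernel on $\mathbb R^{d+1}$,
\begin{equation}
\langle x|e^{-\tau K}|x\rangle_\beta=\sum_{k\in\mathbb Z}(\pm)^k\langle x+se_0|e^{-\tau K}|x\rangle\,,\qquad s=k\beta\,,
\end{equation}
with the upper sign for bosons. Each image has an off-diagonal DeWitt expansion \cite{DeWitt}. The parallel transport between the two points is $\Omega^k(x)$, where $\Omega(x)$ is the untraced Polyakov loop based at $x$. Once this factor is extracted, the covariant Taylor series in $s$ consists of covariant polynomials. Hence
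\begin{align}
\Tr\, e^{-\tau K}&=(4\pi\tau)^{-(d+1)/2}\sum_k(\pm)^ke^{-s^2/4\tau}Z(s)\,,\qquad Z(s)=\sum_{m\ge0}\tau^mZ_m(s)\,,\nonumber\\
Z_m(s)&=\sum_{j\ge0}s^j\langle c_{m,j}\rangle\,,\qquad \langle Y\rangle:=\int d^{d+1}x\,\tr(\Omega^kY)\,,
\label{Zdef}
\end{align}
where $c_{m,j}$ is a covariant polynomial of dimension $2m+j$, independent of $k$ and $\beta$. Collecting terms of equal dimension gives the expansion of \cite{MRS2},
\begin{equation}
\Tr\,e^{-\tau K}=(4\pi\tau)^{-(d+1)/2}\sum_{n=0,\frac12,1,\dots}\tau^n\int d^{d+1}x\,\tr\,b^T_n\,,\qquad
b_n^T=\sum_{2m+j=2n}\chi_j\,c_{m,j}\,,
\end{equation}
with
\begin{equation}
\chi_j=\sum_{k\in\mathbb Z}(\pm\Omega)^k\Big(\frac{k\beta}{\sqrt\tau}\Big)^je^{-k^2\beta^2/4\tau}\,.
\label{chi}
\end{equation}
In terms of the functions used in that reference, $\chi_0=\varphi_0$, $\chi_1=-2\varphi_1$, $\chi_2=2\overline\varphi_2$ and $\chi_4=24\overline\varphi_2-12\overline\varphi_4$.

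On periodic functions $\Omega^k=e^{-sD_0}$ \cite{GRS,MRS2}. This implies
\begin{equation}
Y\Omega^k=\Omega^ke^{s\D_0}Y\,,\qquad
\D_\mu\Omega^k=s\,\Omega^k\!\int_0^1\!dt\,e^{ts\D_0}F_{0\mu}\,,\qquad
\delta\Omega^k=-s\,\Omega^k\!\int_0^1\!dt\,e^{ts\D_0}\delta A_0\,.
\label{comm}
\end{equation}
Because of these relations, cyclic permutations and integration by parts mix different dimensions, and the $c_{m,j}$ are not unique. Untraced series with $\Omega$ at the left are unique \cite{MRS2}, so we compare traced series through their variations. By (\ref{comm}), the variation of any series $\langle c\rangle$ can be brought to the form
\begin{equation}
\delta\langle c\rangle=\langle \cJ_\mu\,\delta A_\mu+\cJ\,\delta M\rangle\,,
\label{var}
\end{equation}
where $\cJ_\mu$ and $\cJ$ are series of covariant polynomials. A term of dimension $n$ in $c$ contributes to $\cJ_\mu$ from dimension $n-1$ on, and to $\cJ$ from dimension $n-2$ on. Accordingly, two series agree through dimension $n$ if they coincide for vanishing fields and their $\cJ_\mu$ and $\cJ$ agree through dimensions $n-1$ and $n-2$. No information is lost in this way, since every background is joined to zero by the path $(tA_\mu,tM)$.

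We now show that \emph{two series which agree through dimension $n$ on constant matrices of every size agree through dimension $n$ on all backgrounds}. Let $c$ be their difference. By assumption the function $\Phi=\tr(e^{-sA_0}c)$ of the constant matrices $A_\mu$ and $M$ has no terms of dimension $n$ or less. The steps leading to (\ref{var}) are the same for all backgrounds. For constant ones they show that $e^{-sA_0}\cJ_\mu$ and $e^{-sA_0}\cJ$ are the gradients of $\Phi$. These gradients vanish through dimensions $n-1$ and $n-2$, and so do $\cJ_\mu$ and $\cJ$, as is seen by multiplying by $e^{sA_0}$. Now, a polynomial in non commuting variables which vanishes on matrices of every size is the zero polynomial. The terms in question therefore vanish identically as polynomials in the symbols $D_\mu$ and $M$, and so they vanish for every background. The argument applies to each power of $\tau$ separately.

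\subsection{The substitution rule}
\label{sec:2b}

We may then assume that the fields are constant matrices, and omit the volume factor. In that case
\begin{equation}
\langle x+se_0|e^{-\tau K}|x\rangle=\int\frac{d^{d+1}p}{(2\pi)^{d+1}}\,e^{isp_0-\tau p^2}e^{U}\,,\qquad
U=\tau(A_\mu^2+2ip_\mu A_\mu-M)\,.
\end{equation}
The integrand is entire in $p_0$ and has Gaussian decay in horizontal strips, so we can shift $p_0\to p_0+is/2\tau$. The c-number exponent becomes $-\tau p^2-s^2/4\tau$, and $U$ becomes $U-sA_0$. Therefore
\begin{equation}
Z(s)=\tr\;\overline{e^{U-sA_0}}\,,
\label{Zconst}
\end{equation}
where the bar is the normalized average over $p_\mu$ with weight $e^{-\tau p^2}$. Here $M$ and $s$ appear only in the combination $\tau M+sA_0$. Since $Z(0)=\sum_n\tau^n\tr\,b_n$ is the zero temperature series, we arrive at
\begin{equation}
Z(s;D_\mu,M)=Z\Big(0;D_\mu,M+\frac s\tau D_0\Big)\,,\qquad\text{that is,}\qquad
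Z_m(s)=\sum_{j\ge0}\frac{s^j}{j!}\Big(D_0\cdot\frac{\partial}{\partial M}\Big)^j\tr\,b_{m+j}\,.
\label{rule}
\end{equation}
The derivation $D_0\cdot\partial/\partial M$ replaces each $M$ in turn by $D_0$.

This is the general result of the paper. The substitution is to be made in the traced polynomials (not in the operator $K$), with $D_\mu$ and $M$ treated as symbols under a cyclic trace. By (\ref{Zdef}), the outcome can always be rearranged as $\tr(e^{-sD_0}c)$ with $c$ covariant. By subsection \ref{sec:2a}, any such rearrangement gives the correct series $\langle c\rangle$ for all backgrounds, stationary or not.

The rearrangement is immediate if one starts from the derivative expansion, where the mass term is kept in exponentials. Let $X=-\tau M$ and $Z(0)=\sum_l\tau^lB_l$, with $B_l$ containing $2l$ derivatives. Equation (2.34) of \cite{Salcedo}, with two terms cyclically rotated, states that
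\begin{align}
B_0&=\tr\,e^X\,,\qquad B_1=-\tfrac12I_{22}X_\mu X_\mu\,,\nonumber\\
B_2&=\tfrac12I_{22}F_{\mu\nu}F_{\mu\nu}+I_{33}X_{\mu\mu}X_{\nu\nu}-2I_{222}X_\mu F_{\mu\nu}X_\nu+4I_{133}X_\mu X_{\nu\nu}X_\mu\nonumber\\
&\quad+(4I_{3131}-I_{2222})X_\mu X_\mu X_\nu X_\nu+\tfrac12I_{2222}X_\mu X_\nu X_\mu X_\nu\,.
\label{chan}
\end{align}
With $\mathcal N=(z-X)^{-1}$, the notation means
\begin{align}
I_{r_1\dots r_n}Y_1\cdots Y_n&=\oint\frac{dz}{2\pi i}\,e^z\,\tr(\mathcal N^{r_1}Y_1\cdots\mathcal N^{r_n}Y_n)\nonumber\\
&=\int_{t_i\ge0}d^nt\;\delta\Big(1-\sum_it_i\Big)\prod_i\frac{t_i^{r_i-1}}{(r_i-1)!}\;\tr(e^{t_1X}Y_1\cdots e^{t_nX}Y_n)\,,
\label{Idef}
\end{align}
where the second line is the convolution theorem for the Laplace transform.

The rule (\ref{rule}) amounts to setting $X=-sD_0-\tau M$, so that $X_\mu=sF_{0\mu}-\tau M_\mu$. We expand in $\tau$ using $\delta\mathcal N=\mathcal N\,\delta X\,\mathcal N$. From now on the $I$'s are evaluated at $X=-sD_0$. One finds
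\begin{align}
Z_0&=\langle1\rangle\,,\qquad Z_1=-\langle M\rangle-\tfrac12s^2I_{22}E_iE_i\,,\nonumber\\
Z_2&=\tfrac12I_{11}MM+\tfrac12I_{22}F_{\mu\nu}F_{\mu\nu}+\tfrac12s\,I_{22}(M_iE_i+E_iM_i)\nonumber\\
&\quad+s^2\big[(I_{221}+I_{212})E_iME_i+I_{33}E_{ii}E_{jj}-2I_{222}E_iF_{ij}E_j\big]+4s^3I_{133}E_iE_{jj}E_i\nonumber\\
&\quad+s^4\big[(4I_{3131}-I_{2222})E_iE_iE_jE_j+\tfrac12I_{2222}E_iE_jE_iE_j\big]\,.
\label{Z12}
\end{align}
These finite expressions contain operators of every dimension. For a general background the factors $e^{-t_isD_0}$ are parallel transports along consecutive pieces of a line that winds $k$ times around the circle. Each term is thus a Polyakov loop with local insertions, and is gauge invariant by itself.

\subsection{The first two orders in the winding number}
\label{sec:2c}

For any $m$, the terms of $Z_m$ through $s^2$ take a simple form. Let $\theta$ be the operation that multiplies a monomial by half its number of temporal indices, $M$ being regarded as a scalar. On a Lorentz invariant monomial, $\theta$ sets each contracted pair of indices to zero in turn and adds the results. For instance, $\theta M_\mu^2=M_0^2$ and $\theta F^2=2E_i^2$. On constant backgrounds $\theta=\frac12A_0\cdot\partial/\partial A_0$.

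Put $a=\overline{e^U}=\sum_m\tau^ma_m$. From (\ref{Zconst}), $Z'(s)=-\tr(A_0\overline{e^{U-sA_0}})$. On the exponential, $\partial_s$ acts as $(i/2\tau)\partial/\partial p_0$, and integration by parts in the Gaussian average turns this into a factor $ip_0$. Thus
\begin{equation}
Z'(0)=-\tr(A_0a)\,,\qquad Z''(0)=-\tr\big(A_0\,\overline{ip_0e^U}\big)\,,\qquad
\theta Z(0)=\tau\,\tr(A_0^2a)+\tau\,\tr\big(A_0\,\overline{ip_0e^U}\big)\,.
\end{equation}
It follows that $Z''(0)=\tr(A_0^2a)-\theta Z(0)/\tau$. The terms containing $a$ rebuild $e^{-sA_0}$, and so
\begin{equation}
Z_m(s)=\big\langle a_m-\tfrac12s^2\,\theta b_{m+1}\big\rangle+O(s^3)\,.
\end{equation}
Suppose now that $a_m=b_m+\D_\mu G_\mu$. The relations (\ref{comm}) give $\D_\mu\Omega^k=\frac12s\{\Omega^k,F_{0\mu}\}+O(s^3)$. After an integration by parts we can therefore choose
\begin{equation}
c_{m,0}=b_m\,,\qquad c_{m,1}=-\tfrac12\{E_i,G_i\}\,,\qquad c_{m,2}=-\tfrac12\theta b_{m+1}\,.
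\label{low}
\end{equation}

We need the case $m=3$. As shown in Appendix \ref{app:A},
\begin{align}
b_3&=-\tfrac16M^3-\tfrac1{12}M_\mu^2-\tfrac1{12}F_{\mu\nu}MF_{\mu\nu}-\tfrac1{60}J_\mu^2+\tfrac1{90}F^3\,,\label{b3}\\
G_\mu&=\tfrac1{12}\{M,M_\mu\}-\tfrac1{60}M_{\mu\nu\nu}-\tfrac1{15}[F_{\mu\nu},M_\nu]+\tfrac1{20}[J_\mu,M]+\tfrac1{90}H_\mu\,,\label{G}\\
b_4&=\tfrac1{24}M^4+\tfrac1{12}MM_\mu^2+\tfrac1{120}M_{\mu\mu}^2-\tfrac1{60}M_\mu F_{\mu\nu}M_\nu+\tfrac1{40}M^2F^2+\tfrac1{60}(MF_{\mu\nu})^2\nonumber\\
&\quad+M\big(\tfrac1{60}J_\mu^2-\tfrac1{90}F^3\big)+\tfrac1{90}M_\mu H_\mu+b_4^F\,,\label{b4}\\
b_4^F&=\tfrac1{840}Q_1+\tfrac2{315}(Q_2+Q_3)+\tfrac{17}{5040}Q_4+\tfrac1{10080}Q_5+\tfrac1{2520}Q_6+\tfrac1{420}Q_7\,,\label{b4F}
\end{align}
where
\begin{gather}
Q_1=J_{\mu\nu}^2\,,\qquad Q_2=F_{\mu\nu}J_\mu J_\nu\,,\qquad Q_3=J_{\mu\nu}F_{\nu\lambda}F_{\lambda\mu}\,,\qquad Q_4=(F^2)^2\,,\nonumber\\
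Q_5=(F_{\mu\nu}F_{\lambda\rho})^2\,,\qquad Q_6=F_{\mu\nu}F_{\nu\lambda}F_{\lambda\rho}F_{\rho\mu}\,,\qquad Q_7=F_{\mu\nu}F_{\nu\lambda}F_{\mu\rho}F_{\rho\lambda}\,.
\end{gather}

\subsection{The traced coefficients of dimensions seven and eight}
\label{sec:2d}

Dimension eight requires $Z_m$ through $s^{8-2m}$. For $m=3$ and $m=4$ this is supplied by (\ref{low}). It remains to move the Polyakov loop to the left in (\ref{Z12}).

The terms with two insertions are integrals of
\begin{equation}
g(t)=\tr\big(e^{-(1-t)sD_0}Ye^{-tsD_0}Y\big)=\big\langle(e^{ts\D_0}Y)\,Y\big\rangle\,.
\end{equation}
The cyclic property gives $g(t)=g(1-t)$. Since $\D_0\Omega=0$, one can integrate by parts with $\D_0$, and so $g^{(2l)}(0)=g^{(2l)}(1)=(-s^2)^l\langle(\D_0^lY)^2\rangle$. Up to $O(s^6)$, $g$ is a polynomial in $t$ of degree at most five, and it is fixed by the six values with $l=0,1,2$. Writing $u=t(1-t)$,
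\begin{equation}
g(t)=\big\langle Y^2+\tfrac12u\,s^2Y_0^2+\tfrac1{24}u(1+u)\,s^4Y_{00}^2\big\rangle+O(s^6)\,.
\end{equation}
The weights in $I_{11}$, $I_{22}$ and $I_{33}$ are $1$, $u$ and $u^2/4$. The integrals of $u$, $u^2$ and $u^3$ are $\frac16$, $\frac1{30}$ and $\frac1{140}$. Hence
\begin{align}
I_{11}YY&=\big\langle Y^2+\tfrac1{12}s^2Y_0^2+\tfrac1{120}s^4Y_{00}^2\big\rangle+O(s^6)\,,\nonumber\\
I_{22}YY&=\big\langle\tfrac16Y^2+\tfrac1{60}s^2Y_0^2+\tfrac{17}{10080}s^4Y_{00}^2\big\rangle+O(s^6)\,,\nonumber\\
I_{33}YY&=\big\langle\tfrac1{120}Y^2+\tfrac1{1120}s^2Y_0^2\big\rangle+O(s^4)\,.
\label{two}
\end{align}
The term $I_{22}(M_iE_i+E_iM_i)$ follows by polarization.

For three insertions, the trace in (\ref{Idef}) equals $\langle e^{t_2\xi_1-t_3\xi_3}Y_1Y_2Y_3\rangle$, where $\xi_l$ stands for $s\D_0$ acting on $Y_l$. The integral of $t_1^{n_1}t_2^{n_2}t_3^{n_3}$ over the simplex is $n_1!\,n_2!\,n_3!/(n_1+n_2+n_3+2)!$. To the orders needed, this gives inside $\langle~\rangle$
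\begin{align}
I_{221}+I_{212}&\to\tfrac1{12}+\tfrac1{40}(\xi_1-\xi_3)+\tfrac1{180}(\xi_1^2-\xi_1\xi_3+\xi_3^2)\,,\nonumber\\
2I_{222}&\to\tfrac1{60}+\tfrac1{180}(\xi_1-\xi_3)+\tfrac1{840}(\xi_1^2+\xi_3^2)-\tfrac1{630}\xi_1\xi_3\,,\nonumber\\
4I_{133}&\to\tfrac1{180}+\tfrac1{420}(\xi_1-\xi_3)\,.
\label{three}
\end{align}
With four insertions only the leading value $I_{2222},I_{3131}\to1/7!$ is required.

We insert (\ref{two}) and (\ref{three}) in (\ref{Z12}). Through dimension six the non vanishing coefficients are
\begin{gather}
c_{0,0}=1\,,\qquad c_{1,0}=-M\,,\qquad c_{1,2}=-\tfrac1{12}E_i^2\,,\qquad c_{1,4}=-\tfrac1{120}E_{0i}^2\,,\nonumber\\
c_{2,0}=\tfrac12M^2+\tfrac1{12}F^2\,,\qquad c_{2,1}=\tfrac1{12}\{M_i,E_i\}\,,\qquad c_{3,0}=b_3\,,\nonumber\\
c_{2,2}=\tfrac1{24}M_0^2+\tfrac1{12}E_iME_i+\tfrac1{120}F_{0\mu\nu}^2+\tfrac1{120}E_{ii}^2-\tfrac1{60}E_iF_{ij}E_j\,.
\label{old}
\end{gather}
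Using $F_{0\mu\nu}^2=F_{0ij}^2+2E_{0i}^2$ and the relations below (\ref{chi}), these are exactly the coefficients $b_0^T,\dots,b_3^T$ of \cite{MRS2}, including the ordering of the factors. That series continues with
\begin{equation}
\begin{aligned}
b^T_{7/2}&=-\tfrac12\chi_1\{E_i,G_i\}+\chi_3\,c_{2,3}\,,\\
b^T_4&=\chi_0\,b_4-\tfrac12\chi_2\,\theta b_4+\chi_4\,c_{2,4}-\tfrac{17}{20160}\chi_6\,E_{00i}^2\,,
\end{aligned}
\label{main}
\end{equation}
where $G_i$ and $b_4$ are given in (\ref{G}) and (\ref{b4}), and
\begin{align}
c_{2,3}&=\tfrac1{120}\{M_{0i},E_{0i}\}+\tfrac1{40}(E_{0i}ME_i-E_iME_{0i})\nonumber\\
&\quad+\tfrac1{180}\big(E_iF_{ij}E_{0j}-E_{0i}F_{ij}E_j+E_iE_{jj}E_i\big)\,,\label{c23}\\
c_{2,4}&=\tfrac1{240}M_{00}^2+\tfrac1{180}\big(E_{00i}ME_i-E_{0i}ME_{0i}+E_iME_{00i}\big)+\tfrac{17}{20160}F_{00\mu\nu}^2+\tfrac1{1120}E_{0ii}^2\nonumber\\
&\quad-\tfrac1{840}\big(E_{00i}F_{ij}E_j+E_iF_{ij}E_{00j}\big)+\tfrac1{630}E_{0i}F_{ij}E_{0j}\nonumber\\
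&\quad+\tfrac1{420}\big(E_{0i}E_{jj}E_i-E_iE_{jj}E_{0i}\big)+\tfrac1{1680}E_i^2E_j^2+\tfrac1{10080}(E_iE_j)^2\,.\label{c24}
\end{align}
Everything omitted has dimension nine or more. To this accuracy the local operators in $b^T_4$ may be permuted cyclically and integrated by parts freely. Those of lower dimension must be kept as written, since changing them would modify the higher coefficients. An exactly solvable background, worked out in Appendix \ref{app:C}, provides an independent check.

\section{The one-loop effective action of QCD to dimension eight}
\label{sec:3}

We consider SU($N$) with $N_f$ massless flavors in the background Feynman gauge. The quark and gluon contributions to the Euclidean effective action are \cite{MRS2}
\begin{equation}
\Gamma_q=\frac{N_f}2\int_0^\infty\frac{d\tau}\tau\,\Tr\,e^{-\tau K_q}\,,\qquad
\Gamma_g=-\frac12\int_0^\infty\frac{d\tau}\tau\big(\Tr\,e^{-\tau K_g}-2\,\Tr\,e^{-\tau K_{gh}}\big)\,.
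\end{equation}
For quarks $M=-\frac12\sigma_{\mu\nu}F_{\mu\nu}$, with $\sigma_{\mu\nu}=\frac12[\gamma_\mu,\gamma_\nu]$, in the fundamental representation. For gluons $M$ is the Lorentz matrix $-2F_{\mu\nu}$ and for ghosts $M=0$, both in the adjoint representation and with bosonic boundary conditions. We write $\Gamma=\int d^4x\sum_n\cL_n$, where $\cL_n$ comes from $b_n^T$.

Let $\pm\Omega=e^{2\pi i\nu}$, with eigenvalues $0<\nu<1$, and define
\begin{equation}
\Psi_r(\nu)=\frac{d^r}{d\nu^r}\big[\psi(\nu)+\psi(1-\nu)\big]\,,\qquad \eta=\frac1{4\pi T}\,,
\end{equation}
where $\psi$ is the digamma function. For integer $r\ge1$ and even $r-j$, Appendix \ref{app:B} gives
\begin{equation}
\int_0^\infty\frac{d\tau}\tau\,\tau^{r/2}\chi_j=-\frac{(-2i)^j}{\Gamma\big(1+\frac{r-j}2\big)}\,\eta^r\,\Psi_r(\nu)\,.
\label{int}
\end{equation}
In four dimensions $r=2m+j-4$. So all operators of a given dimension above four share one function of the Polyakov loop, and those coming from $Z_1$ drop out. We obtain
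\begin{equation}
\int_0^\infty\frac{d\tau}{\tau^3}\sum_{n\le4}\tau^nb_n^T=
-\Psi_0\,\cO_4-\eta^2\Psi_2\,\cO_6+2i\eta^3\Psi_3\,\cO_7-\tfrac12\eta^4\Psi_4\,\cO_8+\cdots\,,
\label{master}
\end{equation}
\begin{equation}
\cO_4=c_{2,0}\,,\quad\cO_6=b_3-4c_{2,2}\,,\quad\cO_7=-\tfrac12\{E_i,G_i\}-4c_{2,3}\,,\quad\cO_8=(1+4\theta)b_4+32c_{2,4}\,.
\label{On}
\end{equation}
The dots stand for three kinds of terms already treated in \cite{MRS2}. These are the effective potential, which is a quartic polynomial in $\nu$; the $\nu$-independent terms of dimension four, which include the ultraviolet pole; and the terms with $c_{1,0}$ and $c_{2,1}$. The latter, like every term linear in $M$, vanish under the spin trace.

The parts of $\cO_n$ without $M$ are common to quarks, gluons and ghosts. We denote them by $R_n$:
\begin{align}
R_4&=\tfrac1{12}F^2\,,\qquad R_6=\tfrac1{90}F^3-\tfrac1{60}J_\mu^2-\tfrac1{30}F_{0\mu\nu}^2-\tfrac1{30}E_{ii}^2+\tfrac1{15}E_iF_{ij}E_j\,,\nonumber\\
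R_7&=-\tfrac1{180}\{E_i,H_i\}-\tfrac1{45}\big(E_iF_{ij}E_{0j}-E_{0i}F_{ij}E_j+E_iE_{jj}E_i\big)\,,\nonumber\\
R_8&=(1+4\theta)b_4^F+\tfrac{17}{630}F_{00\mu\nu}^2+\tfrac1{35}E_{0ii}^2-\tfrac4{105}\big(E_{00i}F_{ij}E_j+E_iF_{ij}E_{00j}\big)\nonumber\\
&\quad+\tfrac{16}{315}E_{0i}F_{ij}E_{0j}+\tfrac8{105}E_{jj}[E_i,E_{0i}]+\tfrac2{105}E_i^2E_j^2+\tfrac1{315}(E_iE_j)^2\,.
\label{R}
\end{align}

\subsection{Quark sector}

Let $M^{(l)}$ be any covariant derivative of $M$, and $F^{(l)}_{\mu\nu}$ the same derivative of $F_{\mu\nu}$. The Dirac traces are
\begin{equation}
\tr_D\,1=4\,,\qquad \tr_D(M^{(1)}M^{(2)})=-2F^{(1)}_{\mu\nu}F^{(2)}_{\mu\nu}\,,\qquad
\tr_D(M^{(1)}M^{(2)}M^{(3)})=-4F^{(1)}_{\mu\nu}F^{(2)}_{\nu\lambda}F^{(3)}_{\lambda\mu}\,.
\label{dirac}
\end{equation}
They are taken after applying $\theta$, which does not act on the indices inside $M$. The terms of (\ref{On}) quadratic and cubic in $M$ then give
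\begin{align}
S_4&=-F^2\,,\qquad S_6=\tfrac23F^3+\tfrac16F_{\lambda\mu\nu}^2+\tfrac13F_{0\mu\nu}^2\,,\qquad S_7=\tfrac1{12}\{E_i,\D_iF^2\}\,,\nonumber\\
S_8&=-\tfrac13F_{\nu\lambda}\big(F_{\mu\lambda\rho}F_{\mu\rho\nu}+4F_{0\lambda\rho}F_{0\rho\nu}\big)-\tfrac1{60}\big(F_{\mu\mu\lambda\rho}+4F_{00\lambda\rho}\big)^2+\tfrac1{30}F_{\mu\lambda\rho}F_{\mu\nu}F_{\nu\lambda\rho}\nonumber\\
&\quad+\tfrac2{15}E_i[F_{i\lambda\rho},F_{0\lambda\rho}]-\tfrac1{20}F^2(F^2+8E_i^2)-\tfrac1{30}(F_{\lambda\rho}F_{\mu\nu})^2-\tfrac4{15}(F_{\lambda\rho}E_i)^2\,.
\label{S}
\end{align}
The second term of $S_8$ collects $\frac1{120}(1+4\theta)M_{\mu\mu}^2+\frac{32}{240}M_{00}^2=\frac1{120}(M_{\mu\mu}+4M_{00})^2$.

In $\tr_DM^4$, the contractions of the Dirac matrices join the four factors either in two pairs or in a closed chain. The three pairings give $2Q_4+Q_5$. The three chains have weights $4,-4,-4$ and give $4Q_6-8Q_7$. Altogether
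\begin{equation}
\cO_{n,q}=4R_n+S_n\quad(n=4,6,7)\,,\qquad
\cO_{8,q}=4R_8+S_8+\tfrac1{24}(2Q_4+Q_5+4Q_6-8Q_7)\,.
\label{Oq}
\end{equation}
With $\Omega=e^{2\pi i\bar\nu}$ and $|\bar\nu|<\frac12$, the new terms of the quark Lagrangian are
\begin{equation}
\cL_{7/2,q}=\frac{iN_f}{(4\pi)^5T^3}\,\tr\big[\Psi_3(\tfrac12+\bar\nu)\,\cO_{7,q}\big]\,,\qquad
\cL_{4,q}=-\frac{N_f}{4(4\pi)^6T^4}\,\tr\big[\Psi_4(\tfrac12+\bar\nu)\,\cO_{8,q}\big]\,,
\label{Lq}
\end{equation}
where the trace is now over color. The term $\cL_{7/2,q}$ is real, because $\cO_{7,q}$ is antihermitian. It is the first term of odd dimension in this series for QCD, and it vanishes at $\Omega=1$.

The operator $\cO_{6,q}$ reproduces the dimension six Lagrangian of \cite{MRS2}. For a constant Abelian magnetic field, $\cO_{8,q}$ reduces to $\frac1{90}(5Q_4-14Q_6)$, the Euler-Heisenberg combination.

\subsection{Gluon sector}

The ghosts reduce the trace of the identity from four to two. The Lorentz traces of two and three factors $M$ are twice those in (\ref{dirac}), and the trace of $M^4$ is $16Q_6$. Therefore, with all fields in the adjoint representation,
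\begin{equation}
\cO_{n,g}=2R_n+2S_n\quad(n=4,6,7)\,,\qquad \cO_{8,g}=2R_8+2S_8+\tfrac23Q_6\,.
\label{Og}
\end{equation}
Again $\cO_{6,g}$ agrees with \cite{MRS2}. Writing the adjoint Polyakov loop as $e^{2\pi i\hat\nu}$ and the adjoint trace as $\htr$,
\begin{equation}
\cL_{7/2,g}=-\frac{i}{(4\pi)^5T^3}\,\htr\big[\Psi_3(\hat\nu)\,\cO_{7,g}\big]\,,\qquad
\cL_{4,g}=\frac{1}{4(4\pi)^6T^4}\,\htr\big[\Psi_4(\hat\nu)\,\cO_{8,g}\big]\,.
\label{Lg}
\end{equation}

The matrix $\hat\nu$ always has zero eigenvalues, and for these the static Matsubara mode makes the proper time integral infrared divergent. As at lower orders, a prescription is needed. The one adopted in \cite{MRS2} discards this scaleless contribution, which here means $\Psi_3\to0$ and $\Psi_4\to-48\zeta(5)$ on that subspace. The results of the next Section do not depend on this prescription.

\section{The dimensionally reduced effective theory}
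\label{sec:4}

The one-loop Lagrangian $\cL'$ of the reduced theory is obtained by taking a stationary background, omitting the static mode in the loop, and multiplying by $\beta$. For stationary fields $e^{-sA_0}$ is an ordinary function for every real $s$, and Section \ref{sec:2} applies to all such $s$. By Fourier transformation in $s$, the expansion then holds for each Matsubara frequency separately. The static mode can thus be removed directly in the functions $\chi_j$. According to Appendix \ref{app:B}, this replaces $\psi(\hat\nu)$ by $\psi(1+\hat\nu)$ in the gluon sector.

We now count $A_0$ as of dimension one and expand in $v=2i\eta A_0$, which equals $\bar\nu$ for quarks and $\hat\nu$ for gluons. The relevant series are
\begin{align}
\psi(1+v)+\psi(1-v)&=\text{const}-2\zeta(3)v^2-2\zeta(5)v^4-\cdots\,,\nonumber\\
\psi(\tfrac12+v)+\psi(\tfrac12-v)&=\text{const}-14\zeta(3)v^2-62\zeta(5)v^4-\cdots\,.
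\end{align}
They are even, so no term of dimension seven arises. The terms of dimension eight come from $v^4$ and its derivatives, and the dots in (\ref{master}) do not contribute. With $\kappa=1$ for gluons and $\kappa=31$ for quarks, the four terms of (\ref{master}) become
\begin{equation}
\kappa\,\zeta(5)\,\eta^4\big(32A_0^4\,\cO_4-96A_0^2\,\cO_6+192A_0\,\cO_7+24\,\cO_8\big)\,.
\end{equation}
Restoring the prefactors, the dimension eight Lagrangian is
\begin{equation}
\cL'_{(8)}=\frac{12\,\zeta(5)}{(4\pi)^6T^5}\Big(31N_f\,\tr\,W_q-\htr\,W_g\Big)\,,\qquad
W=\cO_8+8A_0\,\cO_7-4A_0^2\,\cO_6+\tfrac43A_0^4\,\cO_4\,.
\label{L8}
\end{equation}
The operators in $W_q$ and $W_g$ are those of (\ref{Oq}) and (\ref{Og}), with $\D_0=[A_0,~]$ and $E_i=-\D_iA_0$. The result is ultraviolet and infrared finite and holds for any $N$. No equations of motion have been used.

A quark chemical potential enters through $A_0\to A_0-\mu$ in the quark sector. This only moves the expansion point from $\frac12$ to $\nu_*=\frac12-i\mu/2\pi T$. In (\ref{L8}) the factor $31\zeta(5)$ is then replaced by $-\Psi_4(\nu_*)/48$. The same Taylor expansion of (\ref{master}) now gives also a term of dimension seven,
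\begin{equation}
\cL'_{(7)}=\frac{iN_f\,\Psi_3(\nu_*)}{(4\pi)^5T^4}\,\tr\big(\cO_{7,q}-A_0\,\cO_{6,q}+\tfrac23A_0^3\,\cO_{4,q}\big)\,.
\end{equation}

\section{Conclusions}

We have shown that the traced heat kernel at finite temperature, with its full dependence on the Polyakov loop, follows to all orders from the zero temperature one by a shift of the mass term in each winding sector. This has allowed us to extend the thermal coefficients of \cite{MRS2} from dimension six to dimension eight for a general Klein-Gordon operator. The one-loop effective action of QCD and the Lagrangian of its dimensional reduction have been extended to the same order. The QCD results are off-shell quantities in the background Feynman gauge, and we have not reduced them to a minimal operator basis.

Dimensions nine and ten can be reached by the same steps. The only further input is the six-derivative term $B_3$ of \cite{Salcedo} and the zero temperature coefficient $b_5$ \cite{FHSS}, whose variation gives $a_4$. We have not carried out that calculation.

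\appendix

\section{}
\label{app:A}

Here we bring the zero temperature coefficients to the form used in the text. The diagonal coefficient of dimension six is \cite{Gilkey,MRS2}
\begin{align}
a_3&=-\tfrac16M^3+\tfrac1{12}\{M,M_{\mu\mu}\}+\tfrac1{12}M_\mu^2-\tfrac1{60}M_{\mu\mu\nu\nu}-\tfrac1{60}[J_\nu,M_\nu]-\tfrac1{30}\{M,F^2\}-\tfrac1{60}F_{\mu\nu}MF_{\mu\nu}\nonumber\\
&\quad+\tfrac1{45}F_{\lambda\mu\nu}^2-\tfrac1{30}F^3+\tfrac1{180}J_\mu^2+\tfrac1{60}\{F_{\mu\nu},F_{\lambda\lambda\mu\nu}\}\,.
\label{a3}
\end{align}
The Bianchi identity gives $F_{\lambda\lambda\mu\nu}=J_{\mu\nu}-J_{\nu\mu}-2[F_{\mu\lambda},F_{\lambda\nu}]$. Together with the Leibniz rule, and without taking any trace, this yields
\begin{equation}
\{F_{\mu\nu},F_{\lambda\lambda\mu\nu}\}=2\D_\mu\{F_{\mu\nu},J_\nu\}-4J_\mu^2+8F^3\,,\qquad
2F_{\lambda\mu\nu}^2=\D_\lambda^2F^2-\{F_{\mu\nu},F_{\lambda\lambda\mu\nu}\}\,.
\end{equation}
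The second line of (\ref{a3}) is therefore $\frac1{90}F^3-\frac1{60}J_\mu^2+\frac1{90}\D_\mu H_\mu$. For the first line we use
\begin{equation}
\D_\mu[J_\mu,M]=[J_\mu,M_\mu]\,,\qquad
\D_\mu[F_{\mu\nu},M_\nu]=[J_\nu,M_\nu]+\tfrac12\{M,F^2\}-F_{\mu\nu}MF_{\mu\nu}\,.
\end{equation}
These identities give $a_3=b_3+\D_\mu G_\mu$, with (\ref{b3}) and (\ref{G}).

The coefficient $b_4$ is known \cite{vdV,FHSS,BCRR}. Since conventions and bases vary, we fix it in ours. The terms of (\ref{b4}) with two or more factors $M$ follow by expanding (\ref{chan}) in $X$. The term linear in $M$ is $-M$ times the second line of (\ref{a3}), because the variation of $\tr\,b_4$ with respect to $M$ is $-a_3$.

The pure gauge part lies in a space of invariants of dimension seven \cite{Muller,FHSS}. Its components can be read from (\ref{Zconst}) at $s=M=0$ and $\tau=1$. Consider a cyclic word in eight $D$'s, contracted in pairs, with $r$ pairs adjacent and with $g$ rotations leaving it invariant. Each adjacent pair may come from the vertex $A_\mu^2$, and each pair coming from the Gaussian average carries a factor $-2$. If $l$ pairs are of the first kind there are $8-l$ vertices, so the coefficient of the word is
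\begin{equation}
w=\frac1g\sum_{l=0}^r\binom rl\frac{(-2)^{4-l}}{(7-l)!}\,.
\end{equation}
The table lists $w$ for eight words, with $a$ standing for $D_a$, etc. It also lists the coefficient of each word in the $Q_l$, obtained by opening the commutators.
\begin{equation}
\begin{array}{c|rrrrrrr|r}
 &Q_1&Q_2&Q_3&Q_4&Q_5&Q_6&Q_7&1260\,w\\ \hline
aabbccdd&-2&-1&1&0&0&1&0&-5/2\\
abbaccdd&-6&-2&1&0&0&0&0&-17\\
abbacddc&0&-1&0&4&0&0&0&9\\
ababccdd&8&5&-4&0&0&-4&0&18\\
accbddab&12&2&-2&0&0&0&0&18\\
accbaddb&4&1&-1&0&0&0&1&9\\
ababcdcd&0&-4&2&4&0&2&0&2\\
abcdabcd&0&0&0&0&4&0&0&1/2
\end{array}
\end{equation}
The matrix has rank seven, so the $Q_l$ form a basis. The eight equations are consistent and their solution is $(\frac32,8,8,\frac{17}4,\frac18,\frac12,3)/1260$, which is (\ref{b4F}).

\section{}
\label{app:B}

With $\pm\Omega=e^{2\pi i\nu}$, Poisson summation and (\ref{chi}) give
\begin{equation}
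\chi_0=\frac{\sqrt{4\pi\tau}}\beta\sum_{l\in\mathbb Z}e^{-\tau(2\pi/\beta)^2(l-\nu)^2}\,,\qquad
\chi_j=\Big(\frac{\beta}{2\pi i\sqrt\tau}\,\frac{\partial}{\partial\nu}\Big)^j\chi_0\,.
\label{poisson}
\end{equation}
We integrate term by term for $\mathrm{Re}\,r>j$ and use the duplication formula of the Gamma function. In terms of the Hurwitz function,
\begin{equation}
\int_0^\infty\frac{d\tau}\tau\,\tau^{r/2}\chi_j=\eta^r\,\frac{\Gamma(1+r)}{\Gamma\big(1+\frac{r-j}2\big)}
\Big[(2i)^j\zeta(1+r,\nu)+(-2i)^j\zeta(1+r,1-\nu)\Big]\,.
\label{intgen}
\end{equation}
Both sides are analytic for $\mathrm{Re}\,r>0$, so the equality holds there. For other values of $r$ it defines the dimensionally regularized integral, with $r=2m+j-d-1$. Eq.~(\ref{int}) follows from $\psi^{(r)}(\nu)=(-1)^{r+1}r!\,\zeta(1+r,\nu)$.

Near $r=0$ one has $\zeta(1+r,\nu)=1/r-\psi(\nu)+O(r)$. The dependence on $\nu$ at dimension four is then $-\Psi_0$ for $j=0$, and there is none for $j=2$, as used in (\ref{master}). For bosons the static mode is the term $l=0$ of (\ref{poisson}). Omitting it replaces $\zeta(1+r,\nu)$ by $\zeta(1+r,1+\nu)$, and the formula is then valid for $|\nu|<1$.

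\section{}
\label{app:C}

Take $M=0$, $\tau=1$ and the constant SU(2) background $A_0=\alpha_0\sigma_3$, $A_1=\alpha_1\sigma_1$, $A_2=\alpha_2\sigma_2$, where the $\sigma_i$ are Pauli matrices. Then $A_\mu^2$ is a c-number, and (\ref{Zconst}) can be evaluated without any heat kernel coefficient:
\begin{equation}
\tfrac12Z(s)=e^{\alpha_0^2+\alpha_1^2+\alpha_2^2}\;\overline{f\big((s-2ip_0)^2\alpha_0^2-4p_1^2\alpha_1^2-4p_2^2\alpha_2^2\big)}\,,\qquad f(y)=\cosh\sqrt y\,.
\label{exact}
\end{equation}
This must equal $\frac12\sum_{m,j}s^j\,\tr(e^{-sA_0}c_{m,j})$. The table compares five coefficients of dimension eight. The last column shows the non vanishing contributions of the $c_{m,j}$ in order of increasing $j$. In each row the last contribution comes from $b_4^T$.
\begin{equation}
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|l}
\text{monomial}&m&\text{from (\ref{exact})}&\text{from (\ref{old}) and (\ref{main})}\\ \hline
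s^6\alpha_0^6\alpha_1^2&1&\frac1{840}&\frac1{72}-\frac1{15}+\frac{17}{315}\\
s^4\alpha_0^6\alpha_1^2&2&-\frac1{420}&-\frac1{36}+\frac2{15}-\frac{34}{315}\\
s^4\alpha_0^4\alpha_1^4&2&\frac1{70}&\frac1{15}+\frac4{45}-\frac{89}{630}\\
s^4\alpha_0^4\alpha_1^2\alpha_2^2&2&\frac{11}{420}&-\frac1{36}+\frac4{15}-\frac8{45}-\frac{11}{315}\\
s^2\alpha_0^2\alpha_1^4\alpha_2^2&3&\frac8{105}&-\frac2{15}+\frac{22}{105}
\end{array}
\end{equation}
The two determinations agree in every row.

\begin{thebibliography}{99}

\bibitem{GPY} D.~J. Gross, R.~D. Pisarski and L.~G. Yaffe, Rev. Mod. Phys. {\bf 53}, 43 (1981).

\bibitem{DR} P. Ginsparg, Nucl. Phys. B {\bf 170}, 388 (1980); T. Appelquist and R.~D. Pisarski, Phys. Rev. D {\bf 23}, 2305 (1981).

\bibitem{LSS} M. Laine, P. Schicho and Y. Schr\"oder, JHEP {\bf 05}, 037 (2018).

\bibitem{BCGS} F. Bernardo, M. Chala, L. Gil and P. Schicho, arXiv:2602.06962.

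\bibitem{MRS1} E. Meg\'{\i}as, E. Ruiz Arriola and L.~L. Salcedo, Phys. Lett. B {\bf 563}, 173 (2003), hep-th/0212237.

\bibitem{MRS2} E. Meg\'{\i}as, E. Ruiz Arriola and L.~L. Salcedo, Phys. Rev. D {\bf 69}, 116003 (2004), hep-ph/0312133.

\bibitem{Chapman} S. Chapman, Phys. Rev. D {\bf 50}, 5308 (1994), hep-ph/9407313.

\bibitem{MGS} F.~J. Moral-G\'amez and L.~L. Salcedo, Phys. Rev. D {\bf 85}, 045019 (2012), arXiv:1110.6300.

\bibitem{DO} D. Diakonov and M. Oswald, hep-ph/0303129; hep-ph/0403108.

\bibitem{CM} J. Chakrabortty and S. Mohanty, arXiv:2411.14146.

\bibitem{Matchotter} J. Fuentes-Mart\'{\i}n, J. L\'opez Miras and A. Moreno-S\'anchez, arXiv:2604.21972.

\bibitem{DRalgo} F. Bernardo, R.~G. Reinle and P. Schicho, arXiv:2605.15176.

\bibitem{vdV} A.~E.~M. van de Ven, Nucl. Phys. B {\bf 250}, 593 (1985).

\bibitem{FHSS} D. Fliegner, P. Haberl, M.~G. Schmidt and C. Schubert, Ann. Phys. (N.Y.) {\bf 264}, 51 (1998).

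\bibitem{BCRR} U. Banerjee, J. Chakrabortty, S.~U. Rahaman and K. Ramkumar, arXiv:2306.09103.

\bibitem{MR} D.~G.~C. McKeon and A. Rebhan, Phys. Rev. D {\bf 47}, 5487 (1993).

\bibitem{Chan} L.-H. Chan, Phys. Rev. Lett. {\bf 57}, 1199 (1986).

\bibitem{Salcedo} L.~L. Salcedo, Eur. Phys. J. C {\bf 37}, 511 (2004), hep-th/0409140.

\bibitem{DeWitt} B.~S. DeWitt, Phys. Rep. {\bf 19}, 295 (1975).

\bibitem{GRS} C. Garc\'{\i}a-Recio and L.~L. Salcedo, Phys. Rev. D {\bf 63}, 045016 (2001).

\bibitem{Gilkey} P.~B. Gilkey, J. Diff. Geom. {\bf 10}, 601 (1975).

\bibitem{Muller} U. M\"uller, hep-th/9701124.

\end{thebibliography}

\end{document}
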